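# Lossless dispersive estimates on surfaces with conical ends and a trapped geodesic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schlag, Soffer and Staubach proved dispersive and accelerated decay estimates on manifolds with two conical ends, for one angular mode at a time. We prove such estimates for arbitrary data on nonpositively curved surfaces of revolution with a nondegenerate neck. In particular, on the one-sheeted hyperboloid and the catenoid, $\|e^{it\Delta}\|_{L^1\to L^\infty}\le C/|t|$ for all $t\ne0$, and the wave group satisfies the Euclidean dispersive estimate. In every dimension, for convex profiles with a nondegenerate neck, the constants in the accelerated Schrödinger estimate decay with the angular momentum.

## 1. Results

### Previous work

Let $\Omega$ be a closed connected Riemannian $d$-manifold, with orthonormal eigenfunctions $-\Delta_\Omega Y_j=\mu_j^2Y_j$. An *SSS manifold* is $\mathbb R\times\Omega$ with metric $(1+r'(x)^2)dx^2+r(x)^2g_\Omega$. Here $r>0$ is smooth, and $r=|x|(1+h)$ with $h^{(k)}=O(|x|^{-2-k})$ at infinity. Schlag, Soffer and Staubach [1] proved, for $f=f(x)$,

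$$\|r^{-\sigma}e^{it\Delta}(Y_jf)\|_\infty\le C(j,\sigma)|t|^{-\frac{d+1}2-\sigma}\|r^\sigma f\|_1,\qquad 0\le\sigma\le\sigma_j,\tag{1}$$

where $\sigma_j=\sqrt{2\mu_j^2+(d-1)^2/4}-\frac{d-1}2$. They also give a wave analogue. Their constants grow super-exponentially in $j$, so the modes cannot be summed.

The closest later results are the following.

* The semiclassical summation scheme of [2, 3], surveyed in [4], handles an unstable trapped set. It gives weighted estimates that lose angular derivatives.
* Lossless $L^1\to L^\infty$ estimates hold on flat cones (Ford [5]). Jia and Zhang [6] treat exact cones and *nontrapping* asymptotically conic manifolds of dimension at least three, with losses determined by conjugate points.
* With hyperbolic trapping, lossless *Strichartz* estimates are due to Burq, Guillarmou and Hassell [7] and, globally in time, to Bouclet and Mizutani [8]. The paper [7] also proves $L^1\to L^\infty$ estimates on certain quotients of hyperbolic space, where the kernel is an explicit sum over the group.

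To my knowledge, no lossless $L^1\to L^\infty$ estimate for general data was known on an asymptotically conic manifold with trapping.

### New results

Put $dz=\sqrt{1+r'(x)^2}\,dx/r$ and $r=e^{\varphi(z)}$. The metric becomes $r^2(dz^2+g_\Omega)$. We use two hypotheses.

* **(N)** $\varphi(0)=0$, all derivatives of $\varphi$ of positive order are bounded, and $\operatorname{sgn}(z)\varphi'(z)\ge c\min(1,|z|)$.
* **(C)** $\varphi''\ge0$. For a surface this means nonpositive curvature.

Fix $a>0$ with $|\varphi(z)-\varphi(z')|\le a|z-z'|+C$.

On an SSS manifold, $\varphi'=r'(x)/\sqrt{1+r'(x)^2}=\pm2^{-1/2}+O(x^{-2})$, so we may take $a=2^{-1/2}$. After a translation and a homothety, (N) says exactly that $r$ has one critical point and that it is nondegenerate. Condition (C) says $r''(x)\ge0$. The hyperboloid satisfies both. So does the catenoid $r=\cosh z$, with $a=1$.

Throughout, $\psi\in C_c^\infty((\frac12,2))$, $\psi_\Lambda=\psi(\cdot/\Lambda)$, and

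$$\alpha=0\ \text{ if (C) holds},\qquad \alpha>\tfrac12\ \text{ is arbitrary otherwise}.$$

**Theorem 1.** *Let $\Omega=\mathbb R/L\mathbb Z$, with coordinate $\theta$, and assume (N). For $\sigma\ge0$ let $\Pi_\sigma$ be the projection onto angular frequencies $|\mu|\ge a\sigma$, so that $\Pi_0$ is the identity. For all $t\neq0$ and $\Lambda>0$,*

$$\big\|r^{-\sigma}e^{it\Delta}\langle D_\theta\rangle^{-\alpha}\Pi_\sigma r^{-\sigma}\big\|_{L^1\to L^\infty}\le C|t|^{-1-\sigma},$$

$$\big\|r^{-\sigma}e^{it\sqrt{-\Delta}}\psi_\Lambda(\sqrt{-\Delta})\langle D_\theta\rangle^{-\alpha}\Pi_\sigma r^{-\sigma}\big\|_{L^1\to L^\infty}\le C\Lambda^{3/2}|t|^{-\frac12-\sigma}.$$

Under (C), the case $\sigma=0$ gives exactly the estimates of $\mathbb R^2$. For $\sigma>0$ we obtain the rate and weight of (1) simultaneously for all the modes that (1) permits.

**Theorem 2.** *On an SSS manifold of any dimension satisfying (N), write the kernel of $e^{it\Delta}$ as $\sum_j\mathcal K_j(t,z_1,z_2)\,Y_j\otimes\overline{Y_j}$. For $\sigma\ge0$ and all $j$ with $\sigma_j\ge\sigma$,*

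$$|\mathcal K_j|\le C\langle\mu_j\rangle^{\alpha-\sigma-\frac{d-1}2}\,|t|^{-\frac{d+1}2-\sigma}\,(r(z_1)r(z_2))^\sigma,$$

*with $C$ independent of $j$.*

By Hörmander's bound $\|Y_j\|_\infty\lesssim\langle\mu_j\rangle^{(d-1)/2}$, the constant in (1) is therefore $O(\langle\mu_j\rangle^{\alpha-\sigma})$. Under (C), Parseval's identity also gives the bound $C|t|^{-(d+1)/2}$ from $L^1_xL^2_\Omega$ to $L^\infty_xL^2_\Omega$ for arbitrary data.

Hypothesis (N) is necessary for the lossless estimate.

**Theorem 3.** *If an SSS surface satisfies $\|e^{it\Delta}\|_{L^1\to L^\infty}\le C/t$ for $0<t<1$, then $r$ has exactly one critical point, and it is nondegenerate.*

We do not claim that the loss $\alpha>\frac12$ without (C) is optimal.

The proof uses a Liouville–Green transformation uniform in energy and angular momentum, an idea taken from [2]. Poisson summation over angular momenta is classical in semiclassical scattering [9], and Fourier $L^1$ norms of scattering data are used in [10]. The main new step is the summation in Section 4, which is uniform across the turning points and the trapped orbit.

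## 2. Reduction to the spectral density

Assume (N), and let $\xi=\int_0^zr\,dz$. Then

$$\varphi''(0)>0,\quad\varphi\sim\min(z^2,|z|),\quad \varphi'^2\sim\min(1,z^2)\sim\frac{r-1}r,\quad r\sim1+|\xi|.$$

Let $q(z)$ be real and bounded together with all its derivatives. On $L^2(r^2dz\,d\theta)$ consider

$$H=r^{-2}(-\partial_z^2-\partial_\theta^2+q).$$

For $q=0$ this is $-\Delta$. Fix points $P_j=(z_j,\theta_j)$, $j=1,2$, and put $r_j=r(z_j)$. By symmetry we may assume $r_1\ge r_2$ and $z_1\ge0$.

Let $\chi$ be smooth and even, with $\chi=0$ on $[-\frac12,\frac12]$ and $\chi=1$ outside $(-1,1)$. Put $m(\mu)=\chi(\mu/n)\langle\mu\rangle^{-\alpha}$.

**Proposition 4.** *For each $\sigma\ge0$ there is $n_0$ such that, uniformly for $n\ge n_0$ and $L$ in a compact subset of $(0,\infty)$,*

$$|e^{-itH}m(D_\theta)(P_1,P_2)|\lesssim\frac1{|t|}\Big(\frac{r_1r_2}{n|t|}\Big)^\sigma,\tag{2}$$

$$|e^{it\sqrt H}\psi_\Lambda(\sqrt H)m(D_\theta)(P_1,P_2)|\lesssim\frac{\Lambda^{3/2}}{|t|^{1/2}}\Big(\frac{r_1}{|t|}\Big)^\sigma.\tag{3}$$

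On the mode $e^{i\mu\theta}$, the eigenvalue equation is

$$u''+(\lambda^2r^2-\mu^2-q)u=0.\tag{4}$$

For $r^{1/2}u$, as a function of $\xi$, this is a Schrödinger equation with potential $O(\langle\xi\rangle^{-2})$. We only use modes with $\mu^2+q\ge0$. For these the operator is nonnegative and has no zero eigenvalue, and standard one-dimensional scattering theory gives the following formulas.

Let $f_\pm$ solve (4) and be asymptotic to a unimodular multiple of $(\lambda r)^{-1/2}e^{i\lambda|\xi|}$ as $z\to\pm\infty$. With $[u,v]=uv'-u'v$, we have $[\bar f_\pm,f_\pm]=\pm2i$ and

$$T=\frac{-2i}{[f_+,f_-]},\qquad e_\pm:=Tf_\pm=\bar f_\mp+R_\mp f_\mp,\qquad |T|^2+|R_\pm|^2=1.\tag{5}$$

The imaginary part of the Green function is

$$E_\mu(\lambda)=\tfrac12\operatorname{Re}\big(Tf_+(z_1)f_-(z_2)\big)=\tfrac14\sum_\pm e_\pm(z_1)\overline{e_\pm(z_2)}.\tag{6}$$

The kernel of $F(\sqrt H)m(D_\theta)$ is $\frac2\pi\int_0^\infty F(\lambda)E(\lambda)\lambda\,d\lambda$, where

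$$E(\lambda)=\frac1L\sum_{\mu\in(2\pi/L)\mathbb Z}m(\mu)e^{i\mu(\theta_1-\theta_2)}E_\mu(\lambda).\tag{7}$$

Fix an integer $N>\sigma+1$ and set

$$g_\Lambda=\min(1,\Lambda r_1)^\sigma\min(1,\Lambda r_2/n)^\sigma,\qquad D_\rho=\rho+\Lambda^{-1}.$$

**Lemma 5.** *Suppose there is a positive measure $\varpi$ on $[0,r_1]$, of bounded mass and independent of $\Lambda$, such that for every $\Lambda>0$*

$$|\widehat{\psi_\Lambda E}|\le\int v_{\Lambda,\rho}\,d\varpi(\rho),\qquad \int v_{\Lambda,\rho}(s)\Big(1+\frac{|s|}{D_\rho}\Big)^Nds\lesssim\frac{g_\Lambda}{(\Lambda D_\rho)^{1/2}},\tag{8}$$

*with $v_{\Lambda,\rho}\ge0$. Then the kernels associated with $E$ satisfy (2) and (3).*

*Proof.* Let $t>0$, and let $\tilde\psi\in C_c^\infty(0,\infty)$ equal one on $[\frac12,2]$. The dyadic Schrödinger kernel is a constant times the pairing of $\widehat{\psi_\Lambda E}$ with

$$k(s)=\int e^{is\lambda-it\lambda^2}\lambda\tilde\psi_\Lambda\,d\lambda .$$

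Van der Corput's lemma gives $|k|\lesssim\Lambda t^{-1/2}$. For $|s|\le ct\Lambda$, integration by parts gives $|k|\lesssim\Lambda^2(1+t\Lambda^2)^{-N-1}$. With $\beta(x)=x^{1/2}(1+x)^{-N}$ and $\beta(\infty)=0$, the dyadic kernel is therefore

$$\lesssim t^{-1}g_\Lambda\int\big[\beta(t\Lambda^2)+\beta(t\Lambda/\rho)\big]\,d\varpi(\rho).$$

Use $g_\Lambda\le(\Lambda^2r_1r_2/n)^\sigma$ in the first term and $g_\Lambda\le(\Lambda r_2/n)^\sigma$ in the second. Summing over a dyadic partition of unity gives (2).

For the wave kernel, $k$ is replaced by a function of size $\Lambda^2(1+\Lambda|t+s|)^{-N}$. The pairing is $\lesssim\Lambda^{3/2}g_\Lambda D_\rho^{-1/2}(1+t/D_\rho)^{-N}$, integrated against $\varpi$. Since $g_\Lambda D_\rho^\sigma\lesssim r_1^\sigma$, (3) follows. ∎

Sections 3 and 4 prove (8).

## 3. Uniform description of the radial solutions

We write $F=\mathcal O(w)$ if $F$ and all its derivatives are $O(w)$ when each variable is measured in units of a specified scale. The variable $\lambda\in[\Lambda/2,2\Lambda]$ always has scale $\Lambda$. A subscript on $\mathcal O$ gives the scale of the variable $b$ introduced below.

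**Lemma 6.** *Let $U=\mathcal O(s^{-2})$ on a half-line $s\ge s_0\ge c>0$. Here $s$ has scale $s$, and $U$ and $s_0$ may depend on scaled parameters. Then $v''+v=Uv$ has a solution $e^{is}(1+\mathcal O(s^{-1}))$.*

*Proof.* Write $v=e^{is}w$ and solve the Volterra equation

$$w(s)=1+\int_0^\infty\frac{e^{2ix}-1}{2i}(Uw)(s+x)\,dx.$$

Gronwall's inequality gives $w-1=O(1/s)$. Now differentiate $j$ times in $s$ and any number of times in the parameters. By induction, the terms containing lower derivatives of $w$ contribute $O(s^{-1-j})$. Gronwall's inequality gives the same bound for the top derivative. ∎

### The decomposition

For $\mu\ge n/2$ put

$$b=\mu/\lambda,\qquad p(z)=r(z)^2-b^2,\qquad \delta(b)=\Lambda^{-1}+\operatorname{dist}(b,\{0,1,r_1,r_2\}).$$

Cover $[n/(4\Lambda),\infty)$ by intervals $I$ with centres $b_I\ge n/(4\Lambda)$ and lengths $\delta(b_I)/100$, whose doubles $2I$ have bounded overlap. For a given $I$ define

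$$\delta=\delta(b_I),\qquad\varepsilon=|b_I-1|+\Lambda^{-1},\qquad\omega=\Lambda\varepsilon,$$

$$d_j=|r_j-b_I|+\Lambda^{-1},\qquad p_j=(r_j+b_I)d_j,\qquad \mathfrak a_j=\Lambda d_j^{3/2}\varepsilon^{-1/2}.$$

Then $\Lambda^{-1}\le\delta\le\min(\varepsilon,d_1,d_2,2b_I)$. Take a subordinate partition of unity $\chi_I=\mathcal O_\delta(1)$. From now on $b\in2I$.

We choose a large constant $K$, and then $n_0\ge100K$ large in terms of $\sigma$ and $q$. There are three regimes:

* **(A)**, above the barrier: $b_I<1-K/\Lambda$.
* **(T)**, at its top: $|b_I-1|\le K/\Lambda$.
* **(B)**, below it: $b_I>1+K/\Lambda$.

In (A) and (T) we have $\Lambda\ge24K$ and $b_I,\varepsilon<2$.

Call $z_j$ *allowed* if $r_j>b_I+K/\Lambda$. In that case $p(z_j)\sim p_j$ on $2I$.

Define base points $z_*^-\le0\le z_*^+$ by $z_*^\pm=0$ in (A), by $r(z_*^\pm)=b_I+K/\Lambda$ in (T), and by $r(z_*^\pm)=b$ in (B). Beyond the base points put

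$$S_z(b)=\Big|\int_{z_*^\pm}^z\sqrt p\,dz\Big|,\qquad S_j=S_{z_j}.$$

Normalize $f_\pm$ to be asymptotic to $(\lambda^2p)^{-1/4}e^{i\lambda S_z}$.

**Proposition 7.** *The following estimates are uniform in $\Lambda,I,z_1,z_2$.*

**(a)** *If $z_j$ is allowed and $\pm z_j\ge0$, then*

$$f_\pm(z_j)=e^{i\lambda S_j}\mathcal O_\delta(\Lambda^{-1/2}p_j^{-1/4}),\qquad S_j'=\mathcal O_\delta(1+|S_j'|).$$

**(b)** *$T,R_\pm=\mathcal O_\varepsilon(1)$. Moreover, $R_\pm=\mathcal O_\varepsilon(\omega^{-1})$ in (A), and $T=\mathcal O_\varepsilon(\omega^{-1})$ in (B).*

**(c)** *If $z_j$ is not allowed, then*

$$e_\pm(z_j)=\mathcal O_\delta(\Lambda^{-1/2}p_j^{-1/4}\gamma_j),\qquad\gamma_j=(1+\mathfrak a_j)^{-1}\min(1,r_j/b_I)^\sigma .$$

*Proof.* We describe the right half-line. The left one is treated in the same way.

**Step 1: beyond the base point.** In (A) and (T) put $y=z$, $\ell=\min(1,z+\sqrt\varepsilon)$ and $\tilde S=S_z+\varepsilon$. In (B) put $y=z-z_*^+$, $\ell=\min(1,y)$ and $\tilde S=S_z$. We claim that in the coordinates $(y,b)$, with scale $\ell$ for $y$,

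$$p=\mathcal O_\varepsilon(p),\qquad\tilde S=\mathcal O_\varepsilon(\tilde S),\qquad\tilde S\sim\ell\sqrt p.\tag{9}$$

In (A) and (T) we have $p\sim r^2\ell^2$ and $|\partial_zp|\lesssim r^2\ell$, which gives the first assertion.

In (B) put $\iota=\sqrt{\varepsilon/b_I}$, so that $\iota\sim\min(1,|z_*^\pm|)\sim|\varphi'(z_*^\pm)|$. From $\partial_bz_*=1/(b\varphi'(z_*))$, induction gives

$$|\partial_b^lz_*^\pm|\lesssim\iota\varepsilon^{-l}\qquad(l\ge1).$$

For all $z\ge0$,

$$p=b^2(e^{2y\bar\varphi}-1),\qquad\bar\varphi=\int_0^1\varphi'(z_*^++xy)\,dx\sim\min(1,\iota+|y|).\tag{10}$$

For $0<y\le1$, the scaled derivatives of $\bar\varphi$ are $O(\iota+y)$, and $p\sim b^2y(\iota+y)$. For $y\ge1$, the exponent $y\bar\varphi=\varphi(z_*^++y)-\varphi(z_*^+)$ has bounded scaled derivatives, and $p\sim r^2\gtrsim b^2e^{cy}$. This proves the first assertion of (9). In all regimes the other two follow by integrating $\sqrt p$ in $y$.

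These size estimates also give $b\ell\lesssim\sqrt p$ and

$$\frac b{\sqrt p}\lesssim\frac{\mathbf 1_{|z|\le1}}{|z|+\sqrt\varepsilon}+k_b(z),\qquad\text{where } k_b\ge0,\ \int k_b\,dz\lesssim1.\tag{11}$$

In (B), the ranges $y\le\iota$ and $y\ge1$ are put into $k_b$.

The substitution $s=\lambda\tilde S$, $u=(\lambda^2p)^{-1/4}v$ turns (4) into $v_{ss}+v=Uv$, with

$$U=\frac{q-p^{1/4}\partial_z^2p^{-1/4}}{\lambda^2p}.$$

By (9), $U=\mathcal O_\varepsilon(s^{-2})$. Also by (9), the change of variables $y\leftrightarrow s$ has bounded scaled derivatives in both directions. For $s\gtrsim1$, Lemma 6 gives

$$\begin{aligned}f_+&=(\lambda^2p)^{-1/4}e^{i\lambda S_z}\big(1+\mathcal O_\varepsilon(s^{-1})\big),\\ f_+'&=(\lambda^2p)^{1/4}e^{i\lambda S_z}\big(i+\mathcal O_\varepsilon(s^{-1})\big).\end{aligned}\tag{12}$$

The function $\Theta=-S_z'(b)=\int_{z_*^+}^zbp^{-1/2}dz$ is $\mathcal O_\varepsilon(1+\Theta)$ in the coordinates $(y,b)$, by (9) and $b\ell\lesssim\sqrt p$.

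In (B) we must pass from fixed $y$ to a fixed allowed point $z_j$. For $l\geq1$,

$$\delta^l|\partial_b^ly|\lesssim\iota\delta/\varepsilon\lesssim\ell .$$

For $y\ge\iota$ this uses $\delta\le\varepsilon$. For $y\le\iota$ it uses $\delta\le d_j\sim\varepsilon y/\iota$. Thus $\mathcal O_\varepsilon$ bounds in $(y,b)$ become $\mathcal O_\delta$ bounds at $z_j$.

This proves the estimate for $S_j'$, and the estimate for $f_+(z_j)$ whenever $s\gtrsim1$. In (B) it also gives $S_j=\mathcal O_\delta(S_j)$.

**Step 2: regimes (A) and (T).** Here $s\ge\omega/2$, so (a) is proved.

In (A) every point is allowed. Evaluating (12) at $z=0$ gives $[f_+,f_-]=-2i+\mathcal O_\varepsilon(\omega^{-1})$ and $[\bar f_+,f_-]=\mathcal O_\varepsilon(\omega^{-1})$. This proves (b).

In (T) we have $\varepsilon\sim\Lambda^{-1}$, and $f_\pm$ and $\sqrt\varepsilon f_\pm'$ are $\mathcal O_\varepsilon(\varepsilon^{1/4})$ at $z_*^\pm$. In the variable $z/\sqrt\varepsilon$, the interval $[z_*^-,z_*^+]$ has bounded length and (4) has coefficient $\mathcal O_\varepsilon(1)$. So the same bounds hold on the whole interval. The Wronskians are then $\mathcal O_\varepsilon(1)$, and $|[f_+,f_-]|\ge2$ by (5). This gives (b). A point that is not allowed lies in this interval and has $p_j\sim\varepsilon$ and $\gamma_j\sim1$, which gives (c).

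**Step 3: the turning zone in (B).** Put $y_0=\iota\omega^{-2/3}$. Then

$$\Lambda^2b_I^2\iota y_0^3=1,\qquad b_I\iota y_0\ge\Lambda^{-1},\qquad\mathfrak a_j=\big(d_j/(b_I\iota y_0)\big)^{3/2}.$$

At $y=y_0$ we have $s\sim1$. By (10), equation (4) has coefficient $\mathcal O_\varepsilon(1)$ in the variable $y/y_0$ on bounded sets. Hence (12) implies

$$f_+,\ y_0f_+'=\mathcal O_\varepsilon(y_0^{1/2})\qquad(|y|\lesssim y_0),\tag{13}$$

where $y$ has scale $y_0$.

Say that $z_j\ge0$ is in the *turning zone* if $|z_j-z_*^+(b_I)|\le C_1y_0$. Choose $C_1$ large, depending on $K$, so that points to the right of this zone are allowed and have $s\gtrsim1$. Step 1 covers those points.

In the turning zone, $d_j\lesssim b_I\iota y_0$. Consequently $y=\mathcal O_\delta(y_0)$, $\gamma_j\sim1$, and $y_0^{1/2}\lesssim\Lambda^{-1/2}p_j^{-1/4}$. If $z_j$ is allowed, then also $\lambda S_j=\mathcal O_\delta(1)$. So (13) completes the proof of (a). Together with (5), it gives (c) in the turning zone once (b) is known.

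**Step 4: under the barrier in (B).** Let $z=Z(\zeta,b)$ be the map, affine in $\zeta$, that sends $z_*^\pm(b_I)$ to $z_*^\pm(b)$. Then $Z_\zeta\sim1$, $Z_\zeta=\mathcal O_\varepsilon(1)$, and $|\partial_b^lZ|\lesssim\iota\varepsilon^{-l}$ for $l\ge1$. Put

$$\zeta_\pm=z_*^\pm(b_I)\mp y_0,\qquad J=[\zeta_-,\zeta_+],\qquad \ell=\min\big(\iota,\operatorname{dist}(\zeta,\{z_*^\pm(b_I)\})\big).$$

On $J$ we have $|p|\sim b^2\iota\ell$ and $p=\mathcal O_\varepsilon(|p|)$, with scale $\ell$ for $\zeta$. Within $c\iota$ of a turning point this follows from (10). Elsewhere it follows from $|\varphi'|\lesssim\iota$ and $\varepsilon b\sim b^2\iota^2$.

For large $K$, equation (4) on $J$ thus becomes

$$u_{\zeta\zeta}=Vu,\qquad V\sim\ell/y_0^3\ge\ell^{-2},\qquad V=\mathcal O_\varepsilon(V),$$

with constants independent of $K$.

Let $u_\pm$ be the real solution with $u_\pm(\zeta_\pm)=y_0^{1/2}$ and $u_\pm(\zeta_\mp)=0$. Put $w_\pm=\exp(-c|\int_{\zeta_\pm}^\zeta\sqrt V|)$. Since $|\partial_\zeta\sqrt V|\lesssim V$, a small $c$ gives

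$$(-\partial_\zeta^2+V)w_\pm\ge\tfrac12Vw_\pm.$$

The maximum principle yields $|u_\pm|\le y_0^{1/2}w_\pm$.

A scaled parameter derivative of $u_\pm$ vanishes at both endpoints. By induction it solves the same equation with a source of size $Vy_0^{1/2}w_\pm$, so it is also $O(y_0^{1/2}w_\pm)$. Using the equation on intervals of length $\sim V^{-1/2}$ to bound $\zeta$-derivatives, we obtain

$$u_\pm=\mathcal O_\varepsilon(y_0^{1/2}w_\pm),\qquad\text{with scale }V^{-1/2}\text{ for }\zeta.\tag{14}$$

Now $\int_J\sqrt V\gtrsim\omega$. Evaluating Wronskians at $\zeta_\pm$ by (13) and (14) gives

$$[u_\pm,f_\pm]=\mathcal O_\varepsilon(1),\qquad[u_\mp,f_\pm]=\mathcal O_\varepsilon(e^{-c\omega}).$$

Since $u_\pm$ is real, its expansion in $f_\pm,\bar f_\pm$ gives $|u_\pm|\le|[u_\pm,f_\pm]|\,|f_\pm|$. At $\zeta_\pm$ this shows $|[u_\pm,f_\pm]|\gtrsim1$.

Write $e_-=c_+u_++c_-u_-$. For large $K$, the equations $[e_-,f_+]=2i$ and $[e_-,f_-]=0$ give $c_+=\mathcal O_\varepsilon(1)$ and $c_-=\mathcal O_\varepsilon(e^{-c\omega})$. Since $2iR_+=[\bar f_+,e_-]$ and $-2iT=[\bar f_-,e_-]$, we get (b) for $R_+$ and $T$. The argument for $e_+$ and $R_-$ is symmetric.

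Finally, let $z_j$ lie between the two turning zones. For all $b\in2I$ it corresponds to a point of $J$ with $d_j\sim b\iota\ell$. There

$$\ell\sqrt V\sim\mathfrak a_j,\qquad V\sim\Lambda^2p_j,\qquad y_0^{1/2}\sim V^{-1/4}\mathfrak a_j^{1/6}.$$

At fixed $z_j$ we have $\delta^l|\partial_b^l\zeta|\lesssim\iota\delta/\varepsilon\lesssim\ell$. So each derivative $\delta\partial_b$ in (14) costs at most a factor $\mathfrak a_j$.

On the other hand, $w_\pm\le e^{-c\mathfrak a_j}$. If $b_I\ge2r_j$, the distance to either turning point is $\gtrsim\log(b_I/r_j)$, so also $w_\pm\le(r_j/b_I)^{c\Lambda b_I}$. For large $n_0$, the geometric mean of these two bounds proves (c). ∎

## 4. Summation over angular momenta

We now prove (8). Write

$$\|F\|=\int|\hat F(s)|\,(1+|s|/D_{r_1})^N\,ds .$$

### 4.1. Intervals with $b_I\ge2r_1$

Here neither point is allowed, $\delta\sim b_I$, and $\mathfrak a_j\sim\Lambda b_I$. By (6) and Proposition 7(c), for fixed $\mu$,

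$$\chi_I(\mu/\lambda)m(\mu)E_\mu(\lambda)=\mathcal O\big(\mu^{-3}(\Lambda^2r_1r_2/\mu^2)^\sigma\big).$$

Only $\mu\gtrsim\max(n,\Lambda r_1)$ occur, each for $O(1)$ intervals. The total contribution to $\psi_\Lambda E$ has norm $\lesssim g_\Lambda(1+\Lambda r_1)^{-2}$, which suffices.

Henceforth $b_I<2r_1$. Then $\Lambda r_1\ge1$, $D_{r_1}\sim r_1$ and $\delta\lesssim r_1$.

### 4.2. The terms and their phases

Put $B=(p_1p_2)^{-1/4}$. Use (5) and the first formula in (6) if both points are allowed, and the second formula otherwise. By Proposition 7, on $2I$ the function $E_{\lambda b}(\lambda)$ is the real part of a sum of $O(1)$ terms

$$e^{i\lambda S(b)}\,\mathcal O_\delta(\Lambda^{-1}B\gamma)$$

of the following types.

| Type | Occurs in | $S$ | $\gamma$ |
|---|---|---|---|
| direct | (A); or (B) with both points allowed and $z_2\ge0$ | $\int_{z_2}^{z_1}\sqrt p\,dz$ | $1$ |
| reflected | (B) with both points allowed and $z_2\ge0$ | $S_1+S_2$ | $1$ |
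| shadow | (B) with $z_2$ not allowed | $S_1$, or $0$ if $z_1$ is not allowed | $\gamma_2$ |
| small | reflection in (A), transmission in (B), all terms in (T) | $S_1\pm S_2$, $S_1$ or $0$ | $(\Lambda\delta)^{-1}$ |

Let $z_0=\max(z_2,0)$ for a direct term and $z_0=0$ for the others. Define

$$\varepsilon_*=\varepsilon+r(z_0)-1,\quad M=2+\frac{\min(1,r_1-1)}{\varepsilon_*},\quad\kappa=r_1B^2M^{1/4},\quad X=\Lambda\kappa\delta^2.$$

Geometrically, $\log M$ bounds the number of turns a geodesic makes around the neck.

**Lemma 8.** *(i) $|S|\lesssim r_1$ and $S'=\mathcal O_\delta(\log M)$.*

*(ii) $\kappa\delta\lesssim1$, and hence $1+X\lesssim\Lambda\delta$.*

*(iii) Each dyadic range of values of $X$ occurs for $O(1)$ intervals $I$.*

*Proof.* (i) The first bound follows from $\sqrt p\le r$. Integrating (11) gives $|S'|\lesssim\log M$ for direct terms, and $|S_j'|\lesssim\log M$ for the actions in the other terms. For the latter, Proposition 7(a) bounds the higher derivatives. For direct terms, differentiate $S'=-\int bp^{-1/2}dz$ and use $\delta\lesssim\min(b,r-b)$ along the path.

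(ii) Since $p_1\ge r_1d_1$, $p_2\ge(r_2+b_I)\delta$ and $r_1\le d_1+b_I$,

$$(r_1B^2\delta)^2\le\frac\delta{d_1}+\frac\delta{r_2+b_I}\lesssim M^{-1}.$$

The last step is clear for bounded $M$. For large $M$ we have $d_1\sim r_1-1$, so $\min(1,d_1)\sim M\varepsilon_*\ge M\delta$.

(iii) Group the intervals by the point of $\{0,1,r_1,r_2\}$ nearest to $b_I$. In each group, each of $d_1$, $d_2$, $r_2+b_I$ and $\varepsilon_*$ is comparable to $\delta$ plus a nonnegative constant. Therefore

$$X^2\delta^{-1/2}\sim\Lambda^2r_1(M\delta)^{1/2}\frac{\delta^3}{d_1d_2(r_2+b_I)}$$

is comparable to a nondecreasing function of $\delta$. Each dyadic range of $\delta$ occurs for $O(1)$ intervals, so (iii) follows. ∎

By (ii), $\sum_IB\delta\lesssim\sum_I(\delta/r_1)^{1/2}\lesssim1$. Each $I$ accounts for $O(\Lambda\delta)$ modes. Together with Section 4.1, this gives

$$|E(\lambda)|\lesssim1\qquad(\lambda>0).\tag{15}$$

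The next lemma is where curvature enters. Let $\eta>0$ be a small constant, fixed in Section 4.4, and let $M_0\gg K$ be a large constant. For a direct, reflected or shadow term put

$$\tau=S-bS'=\int r^2p^{-1/2}\,|dz|,$$

integrated over the path defining $S$. This is the length of the corresponding geodesic, and $S\ge0\ge S'$. Call the term *short* if $M\le M_0$ and $\tau\le\eta r_1$ on $2I$. Otherwise call it *long*.

**Lemma 9.** *Assume (C). The direct phase is strictly concave on $(0,r(z_0))$, unless $z_1=z_2$. The actions $S_j$ of regime (B) are strictly convex on $(1,r_j)$. Moreover:*

* *a long direct or reflected term has $|S''|\gtrsim\kappa$ on $2I$;*
* *a long shadow term has $\mathfrak a_2\gtrsim X$.*

*Proof.* For the direct phase,

$$-S''=\int_{z_2}^{z_1}r^2p^{-3/2}\,dz.\tag{16}$$

In (B), with $z_j>0$, substitute $r=b\cosh u$. This gives $-S_j'=\int_0^{u_j}du/(\varphi'\cosh u)$. At fixed $u$ we have $\partial_bz=1/(b\varphi')$, and also $\partial_bu_j=-\cosh u_j/\sqrt{p(z_j)}$. Hence

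$$S_j''=\frac1{\varphi'(z_j)\sqrt{p(z_j)}}+\int_0^{u_j}\frac{\varphi''}{b\,\varphi'^3\cosh u}\,du>0.\tag{17}$$

For shadow terms it suffices to prove $\kappa\lesssim(\varepsilon d_2)^{-1/2}$, because $\delta\le d_2$.

*Case $M>M_0$.* Then $\varepsilon_*$ is small, $b\sim1$, $z_1$ is allowed, and $p_1/r_1^2\sim M\varepsilon_*$. Thus

$$\kappa\lesssim(\varepsilon_*p_2)^{-1/2}.$$

This settles shadow terms.

A direct path contains $[z_0,z_0+\sqrt{\varepsilon_*}]$. On this interval $|\partial_zp|\lesssim\sqrt{\varepsilon_*}$, and $p(z_0)\lesssim\min(\varepsilon_*,p_2)$. By (16),

$$|S''|\gtrsim\int_0^{\sqrt{\varepsilon_*}}\big(p(z_0)+\sqrt{\varepsilon_*}\,y\big)^{-3/2}dy\gtrsim(\varepsilon_*p_2)^{-1/2}.$$

For a reflected term, consider $0\le u\le c\sqrt\varepsilon$ in (17) with $j=1$. There $\varphi'\sim\sqrt\varepsilon$ and $\varphi''\sim1$, so $S_1''\gtrsim1/\varepsilon$. This suffices if $p_2\ge\varepsilon$. If $p_2<\varepsilon$, then $\varphi'(z_2)\lesssim\sqrt\varepsilon$, and the first term of $S_2''$ suffices.

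*Case $M\le M_0$.* Now $\kappa\sim r_1/\sqrt{p_1p_2}$, and $\tau>\eta r_1$ somewhere on $2I$.

For a direct term, the integrand of $\tau$ varies by a bounded factor on $2I$, so $\tau\gtrsim r_1$ throughout. Parametrize the path by arclength, $dl=r^2p^{-1/2}dz$. Then $d\sqrt p/dl=\varphi'$, so $\sqrt p$ is convex in $l$ and lies below its chord. Consequently

$$|S''|=\int_0^\tau\frac{dl}p\ge\frac\tau{\sqrt{p(z_1)p(z_2)}}\gtrsim\kappa .$$

For reflected and shadow terms, $\varphi'\gtrsim\iota$ on the path, so $\tau\lesssim\sqrt{p_1}/\iota$. Hence $\sqrt{p_1}\gtrsim\iota r_1$. This gives $\kappa\lesssim1/(\iota\sqrt{p_2})\le(\varepsilon d_2)^{-1/2}$, which settles shadow terms. It also gives $d_1\gtrsim\varepsilon$, and so

$$\varphi'(z_2)^2\lesssim\frac{r_1-1}{r_1}\lesssim\frac{d_1}{r_1}\le\frac{p_1}{r_1^2}.$$

For a reflected term, the first term of $S_2''$ in (17) is therefore $\gtrsim\kappa$. ∎

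### 4.3. Poisson summation

Apply Poisson summation to (7) and substitute $\mu=\lambda b$. Up to complex conjugation, the remaining part of $\psi_\Lambda E$ is a sum of functions

$$F(\lambda)=B\gamma(\Lambda\delta)^{-\alpha}\int_Ie^{i\lambda\Phi(b)}A(\lambda,b)\,db,\qquad\Phi=S+\vartheta b .$$

The sum runs over the intervals $I$, the terms of Section 4.2, and $\vartheta\in\pm(\theta_1-\theta_2)+L\mathbb Z$. The amplitude $A=\mathcal O_\delta(1)$ is compactly supported in $(\Lambda/2,2\Lambda)\times I$.

The Fourier transform of $e^{i\lambda\Phi}A$ in $\lambda$ is $O(\Lambda(1+\Lambda|s-\Phi|)^{-N'})$ for every $N'$. Also $|\Phi|\lesssim r_1\langle\vartheta\rangle$. Thus

$$\|e^{i\lambda\Phi}A\|\lesssim\langle\vartheta\rangle^N,\qquad\|F\|\lesssim\langle\vartheta\rangle^NB\delta\,\gamma(\Lambda\delta)^{-\alpha}.\tag{18}$$

If $\Phi'$ is monotone, van der Corput's lemma holds in this norm:

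$$\|F\|\lesssim\langle\vartheta\rangle^NB\min\Big\{\big(\Lambda\inf_I|\Phi'|\big)^{-1},\ \big(\Lambda\inf_I|\Phi''|\big)^{-1/2}\Big\}.\tag{19}$$

Indeed, on a subinterval where $|\Phi'|\ge h$, integrate by parts once. The first bound in (18) and $\int|d(1/\Phi')|\le1/h$ give the factor $(\Lambda h)^{-1}$. The set where $|\Phi'|<h$ has length at most $2h/\inf|\Phi''|$. Optimizing in $h$ gives the second bound.

We distinguish two frequency ranges.

* If $\Lambda r_2\le n/8$, put $\|F\|'=\|F\|$. In this range $b_I\ge2r_2$, every term is a shadow term, and $\mathfrak a_2\sim\Lambda b_I$. Therefore $\gamma\lesssim g_\Lambda(\Lambda\delta)^{-1}$.
* If $\Lambda r_2>n/8$, then $g_\Lambda\sim1$. Let $\|F\|'$ be the part of the integral $\|F\|$ over $|s|\ge10\eta r_1$.

We claim that

$$\sum\|F\|'\lesssim g_\Lambda(\Lambda r_1)^{-1/2}.\tag{20}$$

The definition of $X$ and Lemma 8(iii) give

$$B\delta=(\Lambda r_1)^{-1/2}M^{-1/8}X^{1/2},\qquad\sum_I\frac{X^{1/2}}{(1+X)^{\alpha'}}\lesssim1\quad\text{for }\alpha'>\tfrac12.\tag{21}$$

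**Large angles.** Suppose $|\vartheta|\ge C\log M$ with $C$ large. By Lemma 8(i), $1/\Phi'=\mathcal O_\delta(1/|\vartheta|)$. Integrating by parts $N+2$ times gives

$$\|F\|\lesssim g_\Lambda B\delta\,|\vartheta|^{-2}(\Lambda\delta)^{-1}\lesssim g_\Lambda B\delta\,|\vartheta|^{-2}(1+X)^{-1}.$$

By (21), these terms satisfy (20).

**The other angles.** Now $M^{-1/8}\le e^{-c|\vartheta|}$. We show that, for a fixed $\alpha'>\frac12$,

$$\|F\|'\lesssim\langle\vartheta\rangle^Ng_\Lambda B\delta\,(1+X)^{-\alpha'},\tag{22}$$

except for $O(1)$ intervals for each $\vartheta$. For the exceptional intervals we prove (22) with $X^{-1/2}$ as its last factor. Then (20) follows from (21) and $\sum_\vartheta\langle\vartheta\rangle^Ne^{-c|\vartheta|}\lesssim1$.

Estimate (22) is immediate from (18) and Lemma 8(ii) if $\Lambda r_2\le n/8$, if $\alpha>\frac12$, or if the term is small. So we may assume (C) and $\Lambda r_2>n/8$. By Lemma 9, $\Phi'$ is monotone for each remaining term.

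*Short terms.* If $b_I|\vartheta|\ge4\eta r_1$, then $b|S'|\le\eta r_1$ implies $|\Phi'|\ge|\vartheta|/2\ge\eta$. By (19), $\|F\|\lesssim\langle\vartheta\rangle^NB\delta(\Lambda\delta)^{-1}$. Otherwise $|\Phi|\le9\eta r_1$, and the decay of the Fourier transform gives $\|F\|'\lesssim B\delta(\Lambda r_1)^{-1}$. Both bounds imply (22).

*Long shadow terms.* Lemma 9 gives $\gamma\lesssim(1+X)^{-1}$, so (18) implies (22).

*Long direct and reflected terms.* Here $|\Phi''|\gtrsim\kappa$ on $2I$. If $\Phi'$ has no zero in $2I$, then $|\Phi'|\gtrsim\kappa\delta$ on $I$. So (18) and (19) give (22) with $\alpha'=1$. If $\Phi'$ has a zero in $2I$, then (19) gives $\|F\|\lesssim\langle\vartheta\rangle^NB\delta X^{-1/2}$.

For fixed $\vartheta$, the direct and reflected phases are restrictions of two functions independent of $I$. By Lemma 9 each has at most one critical point. So only $O(1)$ intervals are exceptional, and (20) is proved.

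### 4.4. Short propagation times

It remains to bound $\widehat{\psi_\Lambda E}(s)$ for $|s|\le10\eta r_1$ when $\Lambda r_2>n/8$. Measure lengths in units of $r_1$, so that now $\Lambda\ge1$. By (N), the rescaled operator $r_1^2H$ is uniformly elliptic on a fixed coordinate neighbourhood of $P_1$, with coefficients bounded in $C^\infty$.

Let $W(s)=\sin(s\sqrt H)/\sqrt H$ and $\rho=\operatorname{dist}(P_1,P)$. We use finite propagation speed and the Hadamard parametrix [11, §17.4]. For a uniform $\eta>0$ and $|s|\le40\eta$, the kernel $W(s,P_1,P)$ vanishes if $\rho>|s|$. For $\rho\le40\eta$ it equals

$$\operatorname{sgn}(s)\sum_{k\le k_0}c_k(P)(s^2-\rho^2)_+^{k-1/2}+\text{remainder}.$$

The $c_k$ are bounded. If $k_0$ is large, the remainder has any prescribed number of bounded $s$-derivatives.

The sine transform of the $k$th model term is a multiple of $(\rho/\lambda)^kJ_k(\lambda\rho)$. By the Bessel asymptotics, this has the form $\sum_\pm e^{\pm i\lambda\rho}\mathcal O((1+\Lambda\rho)^{-1/2})$. So the convolution of each model term with $\hat\psi_\Lambda$ is bounded by

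$$v_{\Lambda,\rho}(s)=C\Lambda(1+\Lambda\rho)^{-1/2}\big(1+\Lambda\big||s|-\rho\big|\big)^{-N-2}.$$

Since $g_\Lambda\sim1$, this function satisfies the integral bound in (8).

Extend $E$ to an odd function. Then $\hat E(s)=-i\pi\,(W(s)m(D_\theta))(P_1,P_2)$. The operator $m(D_\theta)$ is convolution with a measure $\check m$ of uniformly bounded variation, because $1-\chi\in C_c^\infty$ and Bessel potentials are integrable.

In the convolution $\hat\psi_\Lambda*\hat E$, multiply $\hat E$ by a cutoff that equals one for $|s|\le20\eta$ and is supported in $|s|\le40\eta$. On $|s|\le10\eta$ this changes the result by $O(\Lambda^{-\infty})$, since $\hat E$ is uniformly tempered by (15). The same holds when the cutoff is removed from the model terms. The remainder contributes $O(\Lambda^{-1})$. Hence

$$|\widehat{\psi_\Lambda E}(s)|\lesssim\int_{\rho(\theta)\le40\eta} v_{\Lambda,\rho(\theta)}(s)\,|\check m|(d\theta)+\Lambda^{-1}\qquad(|s|\le10\eta),$$

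where $\rho(\theta)$ is the distance from $P_1$ to $P_2$ rotated by $\theta$.

Return to the original units. Let $\varpi$ be the image under $\rho$ of this restriction of $|\check m|$, plus a unit mass at $r_1$. The unit mass accounts for the last error term, for Section 4.1, and for (20). This proves (8), and with it Proposition 4. ∎

## 5. Proofs of the theorems

### Proof of Theorem 1

Take $q=0$ and fix $n\ge\max(n_0,2a\sigma)$. The difference $\langle D_\theta\rangle^{-\alpha}\Pi_\sigma-m(D_\theta)$ involves finitely many modes, all with $|\mu|\ge a\sigma$. For each fixed $\mu\ge0$ we show

$$e_\pm(z)=\sum_{\epsilon=\pm1}e^{i\epsilon\lambda\xi}\,\mathcal O\big((1+\Lambda r)^{-1/2}\min(1,\Lambda r)^{\mu/a}\big).\tag{23}$$

By (6) and $|\xi|\lesssim r$, this implies (8) for $E_\mu$ whenever $\mu\ge a\sigma$, with $n=1$ and $\varpi$ a unit mass at $r_1$. Lemma 5 and Proposition 4 then give Theorem 1.

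The function $r^{1/2}u$ solves a Schrödinger equation in $\xi$ with potential $r^{-2}(\mu^2+\varphi''/2-\varphi'^2/4)$, a symbol of order $-2$. Fix a small $\eta_1>0$ and apply Lemma 6 with $s=\lambda(1+|\xi|)$. For $\pm z\ge0$ and $\Lambda r\ge\eta_1$, with a suitable normalization,

$$f_\pm=e^{i\lambda|\xi|}\mathcal O((\Lambda r)^{-1/2}),\qquad f_\pm'=e^{i\lambda|\xi|}\mathcal O((\Lambda r)^{1/2}).$$

If $\Lambda\ge\eta_1$, evaluate the Wronskians at $0$ and use $|T|\le1$. This gives $T,R_\pm=\mathcal O(1)$, and (23) follows from (5).

If $\Lambda<\eta_1$, define $z_-<0<z_+$ by $\Lambda r(z_\pm)=\eta_1$. Put $k(y)=\sinh(\mu y)/\mu$, with $k(y)=y$ if $\mu=0$, and put $h(z)=1+k(z_+-z)$. On $[z_-,z_+]$, solutions of (4) satisfy

$$u(z)=u_0(z)-\int_z^{z_+}k(w-z)\lambda^2r(w)^2u(w)\,dw,$$

where $u_0''=\mu^2u_0$ and $u_0$ has the same Cauchy data as $u$ at $z_+$. With $l=\operatorname{dist}(w,\{z_\pm\})$, we have

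$$\lambda^2r(w)^2\lesssim\eta_1^2e^{-cl},\qquad (k+k')(w-z)\,h(w)\lesssim(1+l)h(z).$$

So the integral operator has norm $O(\eta_1^2)$ on $hL^\infty$. Differentiating the equation in $\lambda$ and in $z$ gives $f_+,f_+'=\mathcal O(h)$.

We also have $|T|\lesssim1/h(z_-)$. This is trivial if $z_+-z_-\le1$. Otherwise, let $u$ be the real solution with Cauchy data $(0,-1)$ at $z_+$. Then

$$u(z_-)=k(z_+-z_-)+O(\eta_1^2h(z_-))\gtrsim h(z_-).$$

This solution is a combination of $f_+$ and $\bar f_+$ with bounded coefficients. Hence $h(z_-)\lesssim|f_+(z_-)|\lesssim1/|T|$, by (5).

Evaluating the Wronskians at $z_-$ now gives $T=\mathcal O(1/h(z_-))$ and $R_-=\mathcal O(1)$. On $[z_-,z_+]$ we get $e_+=\mathcal O(h(z)/h(z_-))$, and

$$h(z)/h(z_-)\lesssim e^{-\mu(z-z_-)}\lesssim(\Lambda r(z))^{\mu/a}$$

by the definition of $a$. Outside this interval use (5). The argument for $e_-$ is symmetric, so (23) holds. ∎

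### Proof of Theorem 2

Put $k=(d-1)/2$. On the $j$th mode, conjugation by $r^k$ turns $-\Delta$ into

$$r^{-2}(-\partial_z^2+\mu_j^2+q),\qquad q=k\varphi''+k^2\varphi'^2,$$

acting on $L^2(r^2dz)$. We apply Proposition 4 with $\sigma+k$ in place of $\sigma$.

If $\mu_j\ge n_0$, take $n=\mu_j$ and $L=2\pi\lceil\mu_j\rceil/\mu_j\in[2\pi,4\pi]$. Then $\mu_j$ is a frequency of the circle. Taking the corresponding Fourier coefficient in (2) gives

$$\langle\mu_j\rangle^{-\alpha}(r_1r_2)^k|\mathcal K_j|\lesssim|t|^{-1}\Big(\frac{r_1r_2}{\mu_j|t|}\Big)^{\sigma+k},$$

which is the claim. The finitely many remaining modes are covered by (1). ∎

### Proof of Theorem 3

Let $H_\mu=r^{-2}(-\partial_z^2+\mu^2)$. The assumed estimate and Parseval's identity give

$$\sum_\mu|e^{-itH_\mu}(z,z')|^2\lesssim t^{-2}.$$

Suppose that for $\mathcal N$ modes we have functions $u_\mu$ and real numbers $\Lambda_\mu$ such that

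$$\|u_\mu\|_2^2\sim h,\qquad\big\|\sup_\mu|u_\mu|\big\|_1\lesssim h,\qquad\|(H_\mu-\Lambda_\mu)u_\mu\|_2\le\frac{\|u_\mu\|_2}{2t}.$$

Then $|\langle e^{-itH_\mu}u_\mu,u_\mu\rangle|\gtrsim h$, and Minkowski's inequality yields

$$\mathcal Nt^2\lesssim h^2.\tag{24}$$

Let $z_c$ be a critical point of $r$. Put $y=z-z_c$ and $r_c=r(z_c)$.

If $z_c$ is degenerate, take $u_\mu=u(y/h)$ for a fixed bump $u$, and $\Lambda_\mu=\mu^2/r_c^2$. The relative error is $O(h^{-2}+\mu^2h^3)$. We can therefore use all $|\mu|\le h^{-5/2}$ with $t=ch^2$. This contradicts (24) as $h\to0$.

If $z_c$ is a nondegenerate maximum, write $r^2=r_c^2(1-c_0^2y^2+O(y^3))$ with $c_0>0$. For $h^{-2}\le\mu\le2h^{-2}$, take $u_\mu=e^{-c_0\mu y^2/2}$, cut off near $z_c$, and $\Lambda_\mu=(\mu^2+c_0\mu)/r_c^2$. The relative error is $O(h^{-1})$. Taking $t=ch$ again contradicts (24).

So every critical point is a nondegenerate minimum. Since $r\to\infty$ at both ends, there is exactly one. ∎
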